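# Sharp bounds for families of Thue–Mahler equations twisted by $S$-units

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levesque and Waldschmidt proved that a Thue–Mahler equation keeps finitely many classes of non-trivial solutions when its roots are multiplied by unknown $S$-units. We bound these solutions in terms of the right-hand side, with the best possible exponents, for every number field and every degree $n\ge3$. We also show that the number of classes of solutions of the corresponding inequality, with right-hand side $m$, is asymptotic to a constant times $m^{2/n}$. For Thue inequalities twisted by units, we obtain the bound conjectured by Levesque and Waldschmidt with the optimal exponent, but with an ineffective constant. The proofs combine the subspace theorem with a lemma on Newton polytopes.

## 1. Introduction

By Roth's theorem, an irreducible binary form $f$ of degree $n\ge3$ satisfies $|f(x,y)|\gg\max(|x|,|y|)^{n-2-\delta}$, with a constant depending on $f$. We show that one constant serves for all the forms obtained by multiplying the roots of $f$ by $S$-units, provided that the roots stay distinct and $xy\neq0$. Our inequality bounds the $S$-units as well. It turns the finiteness theorem of [LW1] into sharp estimates for the size of the solutions, and it leads to an asymptotic formula for their number.

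The results of §3 are unconditional, but their constants are ineffective. We obtain effective constants only under a hypothesis stated in §4.

## 2. Known results

Let $K$ be a number field of degree $d$, and let $S$ be a set of $s$ places containing the archimedean ones. Write $O_S$ for the ring of $S$-integers and $G=O_S^\times$. We normalise $|\cdot|_v$ as the modulus of $K_v$, so that the product formula holds. Put
$$N_S(z)=\prod_{v\in S}|z|_v,\qquad H(z_1:\dots:z_k)=\prod_v\max_j|z_j|_v,\qquad H(z)=H(1:z),\qquad h=\log H.$$
The absolute logarithmic height is denoted by $h_{\rm abs}$.

Fix $\alpha_1,\dots,\alpha_n\in K^\times$. For $\underline\varepsilon\in G^n$, set
$$F_{\underline\varepsilon}(X,Y)=\prod_{i=1}^n(X-\alpha_i\varepsilon_iY).$$

**Definition.** A triple $(x,y,\underline\varepsilon)\in O_S^2\times G^n$ is *admissible* if the $\alpha_i\varepsilon_i$ are distinct and $xyF_{\underline\varepsilon}(x,y)\ne0$. Its *class* consists of the triples $(\zeta x,\zeta\zeta'^{-1}y,\zeta'\underline\varepsilon)$ with $\zeta,\zeta'\in G$.

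In this language, the main theorem of [LW1] is the following.

**Theorem 2.1 (Levesque–Waldschmidt).** *Let $n=3$ and $\mu\in K^\times$. Only finitely many classes of admissible triples satisfy*
$$F_{\underline\varepsilon}(x,y)\,z=\mu\varepsilon\quad\text{for some }z\in O_S,\ \varepsilon\in G.\tag{2.1}$$

They also give an explicit bound for the number of classes, which grows like $N_S(\mu)^{1+o(1)}$. They give no bound for the solutions themselves.

For an algebraic number $\alpha\neq0$ and a unit $\varepsilon$ of $\mathbf Q(\alpha)$, let $f_\varepsilon\in\mathbf Z[X,Y]$ be the homogenised minimal polynomial of $\alpha\varepsilon$.

**Conjecture 2.2 ([LW2]).** *There is an effectively computable $\kappa=\kappa(\alpha)$ such that, for $m\ge2$, the solutions of $|f_\varepsilon(x,y)|\le m$ with $x,y\in\mathbf Z\setminus\{0\}$ and $\deg f_\varepsilon\ge3$ satisfy $\max\{|x|,|y|,e^{h_{\rm abs}(\alpha\varepsilon)}\}\le m^\kappa$.*

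Linear forms in logarithms give results for special fields or special sets of units [LW2, LW3, HZ]. The closest general result known to us is the ineffective lower bound for resultants of Evertse and Győry [EG]. Applied to $F_{\underline\varepsilon}$ and $XY(yX-xY)$, it gives polynomial bounds with exponents that are not optimal, such as $N_S(xy)\ll m^{17/n+\delta}$ when $N_S(F_{\underline\varepsilon}(x,y))\le m$. Corvaja and Zannier [CZ] proved a Thue–Roth inequality for targets in a finitely generated group, with an exponent that grows with the degree of the target.

## 3. Statement of the results

To an admissible triple we attach two numbers, which depend only on its class:
$$T=\max\{N_S(x),N_S(y)\},\qquad M=\prod_{i=1}^n\prod_{v\in S}\max\{|x|_v,|\varepsilon_iy|_v\}.$$
Only finitely many classes have $M$ below a given bound (§6.3). Throughout, $\delta>0$ is arbitrary. Implied constants may depend on $K$, $S$, the $\alpha_i$ and $\delta$, but never on the triple, on $m$ or on $\mu$.

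**Theorem 3.1.** *For every $n\ge1$, all admissible triples satisfy*
$$N_S\bigl(F_{\underline\varepsilon}(x,y)\bigr)\gg M^{1-\delta}\,T^{-2}.$$

**Corollary 3.2.** *Let $n\ge3$ and $m\ge1$. An admissible triple with $N_S(F_{\underline\varepsilon}(x,y))\le m$ satisfies*
$$T\ll m^{\frac1{n-2}+\delta},\qquad M\ll m^{\frac n{n-2}+\delta},\qquad H(\varepsilon_i/\varepsilon_j)\ll m^{1+\delta},\qquad H(\varepsilon_1:\dots:\varepsilon_n)\ll m^{\frac{n-1}{n-2}+\delta}.$$

Since (2.1) implies $N_S(F_{\underline\varepsilon}(x,y))\le N_S(\mu)$, this contains Theorem 2.1.

**Proposition 3.3.** *Let $n\ge3$ and $s\ge2$. For every choice of the $\alpha_i$, the exponent $2$ in Theorem 3.1 and the first three exponents in Corollary 3.2 are best possible, and $T^2$ cannot be replaced by $N_S(xy)$. The fourth exponent is best possible when $s\ge n$.*

Next we count the solutions. Give $K_S=\prod_{v\in S}K_v$ the Haar measure for which $O_S$ has covolume $1$. Let $\mathcal E$ be the set of $\underline\varepsilon\in G^n$ with $\varepsilon_1=1$ and the $\alpha_i\varepsilon_i$ distinct. Let $V_{\underline\varepsilon}$ be the volume of a fundamental domain for the scalar action of $G$ on
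$$\{(x,y)\in K_S^2:\ 0<N_S(F_{\underline\varepsilon}(x,y))\le1\}.$$
The next theorem is the analogue, for the whole family, of Mahler's formula [M] for one form.

**Theorem 3.4.** *Let $n\ge3$. The series $V=\sum_{\underline\varepsilon\in\mathcal E}V_{\underline\varepsilon}$ converges, and the number of classes of admissible triples with $N_S(F_{\underline\varepsilon}(x,y))\le m$ is $(V+o(1))\,m^{2/n}$ as $m\to\infty$. Moreover, the number of classes in Theorem 2.1 is $O(N_S(\mu)^\delta)$.*

For the forms of Conjecture 2.2 we also find the optimal dependence on the largest absolute value $\|f_\varepsilon\|$ of a coefficient.

**Theorem 3.5.** *Let $\alpha\ne0$ be algebraic. For every unit $\varepsilon$ of $\mathbf Q(\alpha)$ with $n=\deg f_\varepsilon\ge3$, and all non-zero integers $x,y$,*
$$|f_\varepsilon(x,y)|\gg_{\alpha,\delta}\max\bigl\{|x|^{n-2},\,|y|^{n-2},\,\|f_\varepsilon\|\bigr\}^{1-\delta}.$$

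The exponent $n-2$ is optimal when $\alpha\varepsilon$ has a real conjugate, by Dirichlet's theorem. The exponent of $\|f_\varepsilon\|$ is optimal in every infinite family, as $x=y=1$ shows. Since $\|f_\varepsilon\|\asymp e^{nh_{\rm abs}(\alpha\varepsilon)}$, the maximum in Conjecture 2.2 is $O(m^{1/(n-2)+\delta})$.

**Corollary 3.6.** *Let $\Gamma\subset\mathbf C^\times$ be a finitely generated group of algebraic numbers. For $\gamma\in\Gamma$ and non-zero integers $p,q$ with $\gamma\neq p/q$,*
$$|1-\gamma q/p|\gg_{\Gamma,\delta}\max\{|p|,|q|\}^{-2-\delta}e^{-\delta h_{\rm abs}(\gamma)}.$$

For $|\gamma|\asymp1$, Roth's exponent $2$ thus replaces the exponent $1+\deg\gamma$ of [CZ].

## 4. Link with Vojta's inequality

Vojta's inequality, applied to the variety of all triples, gives the bound of Theorem 3.1 with $N_S(xy)$ in place of $T^2$, but only outside a proper closed subset. By Proposition 3.3, this subset cannot be omitted. The main work in §6 is to treat the exceptional triples.

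Effectivity is a separate question. If $n=3$, $\alpha_i=1$ and $(x,y)=(\varepsilon_1+\varepsilon_2,1)$, then $F_{\underline\varepsilon}(x,y)=\varepsilon_1\varepsilon_2(\varepsilon_1+\varepsilon_2-\varepsilon_3)$. So an effective form of Theorem 3.1 would solve the $S$-unit equation in three unknowns.

An effective truncated Vojta inequality has been announced in [O, Theorem A]; see also its use in [Sk]. We have not checked it, and we treat the form we need as a hypothesis.

**Hypothesis (V).** Let $W$ be a smooth projective variety over a number field, $D$ a reduced normal crossings divisor, $A$ an ample divisor, $S$ a finite set of places containing the archimedean ones, and $\eta>0$. One can compute a proper closed subset of $W$ and a constant $C$ such that
$$h_{K_W+D}\le N^{(1)}_{S,D}+\eta h_A+C$$
at all rational points outside this subset. Here $N^{(1)}_{S,D}$ is the truncated counting function.

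**Proposition 4.1.** *Under (V), the constants in Theorems 3.1 and 3.5 are computable. In particular, (V) implies Conjecture 2.2.*

No other statement in this paper depends on (V).

## 5. Diophantine tools

We use the subspace theorem in the following form; see [BG, §7.2].

**Theorem 5.1 (Schmidt, Schlickewei).** *Let $N\ge2$ and $\eta>0$. For $v\in S$, let $L_{1,v},\dots,L_{N,v}$ be independent linear forms on $K^N$. The non-zero $z\in O_S^N$ with*
$$\prod_{v\in S}\prod_{j}|L_{j,v}(z)|_v\le\|z\|^{-\eta},\qquad\text{where }\|z\|=\prod_{v\in S}\max_j|z_j|_v,$$
*lie in finitely many proper subspaces of $K^N$.*

We work with Laurent polynomials over $K$ in $U=(U_1,\dots,U_r)$, with $r\ge0$. A *term* is an element $cU^e$ with $c\in K^\times$ and $e\in\mathbf Z^r$. For $B\ne0$, let $\operatorname{supp}B$ be its set of exponents and $\operatorname{Newt}B$ their convex hull. Put
$$\phi_B(w)=\max_{k\in\operatorname{supp}B}k\cdot w\qquad(w\in\mathbf R^r).$$
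For $u\in G^r$, put $h(u)=\sum_jh(u_j)$ and $w_v=(\log|u_j|_v)_j$. Then $\sum_{v\in S}w_v=0$.

A subset of $G^r$ is *negligible* if it lies in a finite union of sets $\{u^k=c\}$ with $k\neq0$. It is then empty if $r=0$, and finite if $r=1$. In this section $\eta>0$ is arbitrary, and the constants and negligible sets may depend on $\eta$ and on the polynomials.

**Lemma 5.2.** *The zeros in $G^r$ of a Laurent polynomial $B\neq0$ form a negligible set.*

*Proof.* Apply the finiteness theorem for non-degenerate solutions of $S$-unit equations [E] to a minimal vanishing subsum of $B(u)$. ∎

The next lemma is due to Evertse [E]. The one after it is a form of Levin's gcd theorem [L], which extends [BCZ]. We include the short proofs.

**Lemma 5.3.** *Let $B\ne0$. Outside a negligible set, $B(u)\neq0$ and*
$$\bigl|\log|B(u)|_v-\phi_B(w_v)\bigr|\le\eta h(u)+O(1)\qquad(v\in S).$$

*Proof.* The upper bound for $|B(u)|_v$ is clear, and we may assume that $B$ is not a term. Fix $v\in S$ and $k_0\in\operatorname{supp}B$. Apply Theorem 5.1 to $z=(u^k)_{k\in\operatorname{supp}B}$. Use the coordinate forms, except that at $v$ the coordinate of index $k_0$ is replaced by the form with value $B(u)$. The double product is $|B(u)/u^{k_0}|_v$, and $\log\|z\|\ll h(u)$. The exceptional subspaces give a negligible set by Lemma 5.2. ∎

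**Lemma 5.4.** *Let $P,Q$ be non-zero and coprime. For $u$ outside a negligible set, every $g\in K^\times$ with $gP(u),gQ(u)\in O_S$ satisfies $\log N_S(g)\ge-\eta h(u)-O(1)$.*

*Proof.* We may assume $r\ge1$ and $N_S(g)\le1$. After multiplication by monomials, $P$ and $Q$ are coprime polynomials, of degrees $p$ and $q$. For large $N$, let $I$ be the space of sums $AP+BQ$ with $\deg A\le N-p$ and $\deg B\le N-q$. By coprimality,
$$\dim I=\binom{N-p+r}r+\binom{N-q+r}r-\binom{N-p-q+r}r.$$
Hence $\dim I\sim N^r/r!$, and $I$ has codimension $O(N^{r-2})$ among the polynomials of degree at most $N$. Choose a basis $(\psi_j)$ of $I$ made of monomial multiples of $P$ and $Q$. The vector $z=(g\psi_j(u))_j$ is $S$-integral, and $\log\|z\|\ll_Nh(u)+1$.

For each total order on the monomials of degree at most $N$, fix a basis of $I$ with distinct leading monomials. At $v$, order the monomials by $|u^k|_v$, and use the linear forms in $z$ given by the corresponding basis. All monomials but $O(N^{r-2})$ occur as leading monomials, and $\sum_vw_v=0$. So the logarithm of the double product is at most
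$$(\dim I)\log N_S(g)+O(N^{r-1}h(u))+O_N(1).$$
By Theorem 5.1 and Lemma 5.2, it is at least $-h(u)-O_N(1)$ outside a negligible set. Divide by $\dim I$ and take $N$ large. ∎

The last lemma uses the almost invariant sets of monomials familiar from Steinmetz's method for moving targets; see [RV].

**Lemma 5.5.** *Let $\tau_i=c_iU^{e_i}$ $(1\le i\le n)$ be terms, and let $\tau_0=0$. There are finitely many pairs $(P,Q)\ne(0,0)$ with the following property. For $u\in G^r$ and $x,y\in O_S\setminus\{0\}$, either $xP(u)=yQ(u)$ for one of these pairs, or*
$$\sum_{v\in S}\min_{0\le i\le n}\log|x-\tau_i(u)y|_v\ge-\log N_S(y)-\eta\bigl(h(x)+h(y)+h(u)\bigr).$$

*Proof.* Let $A=\{0,\dots,N\}^r$ and $A'=A\cup\bigcup_i(A+e_i)$, with $N$ so large that $|A'|\le(1+\eta/2)|A|$. Let $z$ have the coordinates $xu^k$ $(k\in A)$ and $yu^k$ $(k\in A')$. Then $\log\|z\|\ll h(x)+h(y)+h(u)$.

Fix a map $i:S\to\{0,\dots,n\}$. At $v$, take the independent forms with values $(x-\tau_{i(v)}(u)y)u^k$ $(k\in A)$ and $yu^k$ $(k\in A')$. The double product equals
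$$N_S(y)^{|A'|}\prod_{v\in S}|x-\tau_{i(v)}(u)y|_v^{|A|}.$$
Apply Theorem 5.1 for each map $i$. A non-trivial linear relation on $z$ has the form $xP(u)=yQ(u)$. ∎

## 6. Proof of Theorem 3.1

We first prove an inequality for Laurent polynomials. We then show that it governs all the triples not covered by the inequality of Lemma 5.5.

### 6.1. A lemma on Newton polytopes

**Lemma 6.1.** *Let $P,Q$ be non-zero Laurent polynomials. After exchanging them if necessary, there is a segment $[a,b]\subset\operatorname{Newt}Q$ that meets $\operatorname{Newt}(Q-\tau P)$ for every term $\tau$ with $Q\ne\tau P$.*

*Proof.* We may assume $r\geq1$, and we may multiply $P$ by a monomial. Consider the hyperplanes orthogonal to the non-zero differences of two points of $\operatorname{supp}P$, or of two points of $\operatorname{supp}Q$. They divide $\mathbf R^r$ into open chambers. For $w$ in a chamber $\mathcal C$, the function $k\mapsto k\cdot w$ has a unique maximum point $q^+$ and a unique minimum point $q^-$ on $\operatorname{supp}Q$. These depend only on $\mathcal C$. Define $p^\pm$ in the same way for $P$.

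We use the following observation.

$(*)$ Suppose that $(q^+-q^-)\cdot w\ge(p^+-p^-)\cdot w$ for some $w\in\mathcal C$. If neither $q^+$ nor $q^-$ lies in $\operatorname{supp}(Q-cU^eP)$, then $e=q^+-p^+=q^--p^-$.

Indeed, both points $q^\pm-e$ then lie in $\operatorname{supp}P$, and the inequality forces them to be $p^\pm$.

*First case: $q^+-p^+\ne q^--p^-$ in some chamber.* After an exchange, the inequality in $(*)$ holds. The segment $[q^-,q^+]$ then has the required property.

In the remaining cases, $e(\mathcal C)=q^+-p^+=q^--p^-$ is defined for every chamber.

*Second case: $e(\mathcal C)$ does not depend on $\mathcal C$.* We may assume that it is $0$, so that $\operatorname{Newt}P=\operatorname{Newt}Q$. Let $\tau=cU^e$ with $e\ne0$. When $e\cdot w\ne0$ we have $\phi_{\tau P}(w)\neq\phi_Q(w)$, hence $\phi_{Q-\tau P}(w)\ge\phi_Q(w)$. By continuity, $\operatorname{Newt}(Q-\tau P)\supset\operatorname{Newt}Q$.

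It remains to treat constant $\tau$. Let $a$ be a vertex of $\operatorname{Newt}Q$. It lies in $\operatorname{supp}(Q-cP)$ for every constant $c$ except one, say $c_0$. Take $b\in\operatorname{supp}(Q-c_0P)$, or $b=a$ if $Q=c_0P$.

*Third case: $e(\mathcal C)$ depends on $\mathcal C$.* There are chambers $\mathcal C,\mathcal C'$, separated by exactly one hyperplane $\nu^\perp$, with $e(\mathcal C)\ne e(\mathcal C')$. Choose $\nu$ positive on $\mathcal C'$. We may assume $e(\mathcal C)=0$. Let $a=q^+=p^+$ and $b=q^-=p^-$ be the extreme points for $\mathcal C$.

If an extreme point changes from $\mathcal C$ to $\mathcal C'$, the hyperplane orthogonal to its displacement separates the two chambers. The extreme points for $\mathcal C'$ are therefore
$$q^+=a+t_1\nu,\qquad p^+=a+t_2\nu,\qquad q^-=b-t_3\nu,\qquad p^-=b-t_4\nu,$$
with all $t_j\ge0$ and $t_1-t_2=t_4-t_3\ne0$. After an exchange, $t_1>t_2$ and $t_4>t_3$.

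By $(*)$ for $\mathcal C$, we need only consider constant $\tau$. Now $a+t_1\nu$ lies in $\operatorname{supp}Q\setminus\operatorname{supp}P$, and $b-t_4\nu$ lies in $\operatorname{supp}P\setminus\operatorname{supp}Q$. Both points thus lie in $\operatorname{supp}(Q-\tau P)$. Hence $\operatorname{Newt}(Q-\tau P)$ contains
$$\frac{t_4(a+t_1\nu)+t_1(b-t_4\nu)}{t_1+t_4}=\frac{t_4a+t_1b}{t_1+t_4}\in[a,b].\qquad∎$$

Given vectors $w_v\in\mathbf R^r$ $(v\in S)$ with sum zero, put $\ell(B)=\sum_v\phi_B(w_v)\ge0$. Write $t^+=\max(t,0)$ for real $t$.

**Lemma 6.2.** *Let $P,Q\ne0$, and let $\tau_1,\dots,\tau_n$ be terms with $B_i=Q-\tau_iP\ne0$. Then*
$$\sum_{v\in S}\max_i\bigl(\phi_Q(w_v)-\phi_{B_i}(w_v)\bigr)^+\le2\max\{\ell(P),\ell(Q)\}.$$

*Proof.* We have $\phi_{B_i}=\max(\phi_Q,\phi_{\tau_iP})$ wherever $\phi_Q\ne\phi_{\tau_iP}$. Therefore
$$(\phi_Q-\phi_{B_i})^+=(\phi_P-\phi_{P-\tau_i^{-1}Q})^+,$$
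and we may exchange $P$ and $Q$.

Let $[a,b]$ be given by Lemma 6.1, and let $c\in[a,b]\cap\operatorname{Newt}B_i$. Since $a+b-c\in\operatorname{Newt}Q$, we get $\phi_{B_i}(w)+\phi_Q(w)\ge(a+b)\cdot w$. Also $2\phi_Q(w)\ge(a+b)\cdot w$. So, for every $i$,
$$\bigl(\phi_Q(w)-\phi_{B_i}(w)\bigr)^+\le2\phi_Q(w)-(a+b)\cdot w.$$
Take the maximum over $i$ and sum over the $w_v$. ∎

### 6.2. An alternative for admissible triples

For an admissible triple, write $a_i=\alpha_i\varepsilon_i$ and $\beta_i=x-a_iy$. Put
$$\lambda_{i,v}=\log^+|x/\beta_i|_v,\qquad\Lambda=\sum_{v\in S}\max_i\lambda_{i,v},\qquad\mathcal H=h(x)+h(y)+\sum_ih(\varepsilon_i).$$
Fix $\eta>0$ and set $\Delta=\eta\mathcal H+C$. Here $C\ge1$ is large in terms of $\eta$ and independent of the triple. The constants in $O(\Delta)$ will not depend on $\eta$.

**Lemma 6.3.** *Every admissible triple satisfies one of the following.*

(I) $\Lambda\le\log N_S(xy)+\Delta$.

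(II) *There are non-zero Laurent polynomials $P,Q$, terms $\tau_i=c_iU^{e_i}$ with $B_i=Q-\tau_iP\ne0$, and vectors $w_v$ with sum zero, such that*
$$\ell(Q)\le\log N_S(x)+\Delta,\qquad\ell(P)\le\log N_S(y)+\Delta,$$
*and, for all $i$ and all $v\in S$,*
$$\lambda_{i,v}\le\bigl(\phi_Q(w_v)-\phi_{B_i}(w_v)\bigr)^++\Delta,\qquad\bigl|\log|a_i|_v-e_i\cdot w_v\bigr|\le\Delta.$$

*Proof.* Fix terms $\tau_1,\dots,\tau_n$ in $r$ variables whose exponents span $\mathbf Q^r$. We prove the lemma, by induction on $r$, for the triples with $a_i=\tau_i(u)$ for some $u\in G^r$. For such triples $h(u)\ll\mathcal H+1$. The choice $r=n$, $\tau_i=\alpha_iU_i$ covers all triples.

We may discard any negligible set of $u$. For $r=0$ it is empty. For $r\ge1$ it is covered by finitely many sets $\{u^k=c\}$ with $k$ primitive. After a change of variables in $\mathrm{GL}_r(\mathbf Z)$, such a set becomes $\{u_r=c\}$, and the induction hypothesis applies to it.

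We use the lemmas of §5 with a sufficiently small parameter in place of $\eta$. With $\beta_0=x$, we have
$$\Lambda=\log N_S(x)-\sum_{v\in S}\min_{0\le i\le n}\log|\beta_i|_v.$$
So Lemma 5.5 gives (I), unless $xP(u)=yQ(u)$ for one of finitely many pairs. By Lemma 5.2, we may then assume that $P$ and $Q$ are non-zero and coprime, and that $P(u)\ne0$. With $g=y/P(u)$ we have
$$x=gQ(u),\qquad y=gP(u),\qquad\beta_i=gB_i(u).$$
In particular $B_i\ne0$. Lemma 5.4, together with Lemma 5.3 for $P$, $Q$ and the $B_i$, now gives (II). ∎

### 6.3. End of the proof

By Lemmas 6.3 and 6.2, every admissible triple satisfies
$$\Lambda\le2\log T+O(\Delta).\tag{6.1}$$

For $i\ne j$, apply Lemma 5.3 with $r=1$, $B=\alpha_iU-\alpha_j$ and $u=\varepsilon_i/\varepsilon_j$. Since $a_i\neq a_j$, the finitely many exceptions can be absorbed in $C$. We get $|a_i-a_j|_v\ge\max\{|a_i|_v,|a_j|_v\}e^{-\Delta}$. The identity
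$$(a_j-a_i)x=a_j\beta_i-a_i\beta_j$$
then gives $\min\{\lambda_{i,v},\lambda_{j,v}\}=O(\Delta)$. Hence $\sum_{i,v}\lambda_{i,v}\le\Lambda+O(\Delta)$.

Also $\max\{|x|_v,|\varepsilon_iy|_v\}\ll\max\{|x|_v,|\beta_i|_v\}=|\beta_i|_ve^{\lambda_{i,v}}$. Therefore
$$\log N_S\bigl(F_{\underline\varepsilon}(x,y)\bigr)\ge\log M-\Lambda-O(\Delta).\tag{6.2}$$

It remains to compare $\mathcal H$ with $M$. Choosing one entry in each maximum defining $M$, and using $N_S(x),N_S(y)\ge1$, we find for $n\geq2$
$$M\ge T^n,\qquad M\ge H(\varepsilon_i/\varepsilon_j)\,T^{n-1},\qquad M\ge H(\varepsilon_1:\dots:\varepsilon_n)\,T.\tag{6.3}$$
For the second inequality, note that the factors of index $i$ and $j$ contribute at least $H(\varepsilon_i/\varepsilon_j)N_S(xy)$.

Each class has a representative with $\varepsilon_1=1$. Then $H(\varepsilon_i)\le M$ and $\prod_{v\in S}\max\{|x|_v,|y|_v\}\le M$. By Dirichlet's unit theorem, we can multiply $(x,y)$ by an $S$-unit so that $|x|_v,|y|_v\ll M^{1/s}$ for all $v\in S$. This representative satisfies
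$$\mathcal H\ll\log M+1.\tag{6.4}$$
In particular, only finitely many classes have bounded $M$. Theorem 3.1 follows from (6.1), (6.2) and (6.4) on taking $\eta$ small. ∎

## 7. Proofs of Corollaries 3.2 and 3.6 and of Proposition 3.3

*Proof of Corollary 3.2.* Put $M_0=M/T^2$. By (6.3), $M\le M_0^{n/(n-2)}$, so Theorem 3.1 gives $M_0\ll m^{1+\delta}$. Again by (6.3), we have $T^{n-2}\le M_0$, $H(\varepsilon_i/\varepsilon_j)\le M_0$ and $H(\varepsilon_1:\dots:\varepsilon_n)\le M_0T$. ∎

*Proof of Corollary 3.6.* Take $K$ Galois, and $S$ such that $G$ contains all conjugates of the elements of $\Gamma$. Apply Theorem 3.1 with $\alpha_i=1$, $(x,y)=(p,q)$, and the distinct conjugates of $\gamma$ as the $\varepsilon_i$.

Each ratio $|p-\varepsilon_iq|_v/\max\{|p|_v,|\varepsilon_iq|_v\}$ is at most $4$, and each of the $d$ complex embeddings sends some $\varepsilon_i$ to $\gamma$. Thus $N_S(F_{\underline\varepsilon}(p,q))/M\ll|1-\gamma q/p|^d$. Finally $T\le\max\{|p|,|q|\}^d$ and $\log M\ll h_{\rm abs}(\gamma)+\log\max\{|p|,|q|\}$. ∎

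*Proof of Proposition 3.3.* Fix a positive integer $q$ with all $q\alpha_i\in O_S$. Fix the $\varepsilon_i$ with $i\ne2$ so that the corresponding $a_i$ are distinct and different from $1$. Let $R=H(\varepsilon_2)$ tend to infinity. The next two triples are admissible for large $R$.

For $(x,y)=(1,1)$ we have $N_S(F_{\underline\varepsilon}(x,y))\ll R\asymp H(\varepsilon_2/\varepsilon_1)$. This settles the third exponent.

For $(x,y)=(q(a_1+a_2),q)$ we have $\beta_1=qa_2$ and $\beta_2=qa_1$, so $N_S(F_{\underline\varepsilon}(x,y))\ll R^{n-2}$. Here $N_S(y)$ is constant, and Lemma 5.3 gives $T=N_S(x)=R^{1+o(1)}$. Hence $M=R^{n+o(1)}$. This settles the assertions on Theorem 3.1 and the first two exponents.

If $s\ge n$, choose distinct $v_1,\dots,v_n\in S$. For large $R$, there are $S$-units with $|\varepsilon_i|_{v_i}\asymp R^{n-1}$, $|\varepsilon_i|_{v_j}\asymp R^{-1}$ for $j\ne i$, and $|\varepsilon_i|_v\asymp1$ at the other places. Then $H(\varepsilon_1:\dots:\varepsilon_n)\asymp R^{n(n-1)}$.

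Take $(x,y)=(q^2a_1a_2,\,q^2(a_1+a_2))$. Then $\beta_1=-q^2a_1^2$ and $\beta_2=-q^2a_2^2$. For $i\ge3$,
$$\beta_i=q^2(a_1a_2-a_1a_i-a_2a_i),\qquad N_S(\beta_i)\ll R^{3(n-2)-2(n-3)}=R^n.$$
The triple is admissible for large $R$, because the unit equation $a_i/a_1+a_i/a_2=1$ allows only finitely many ratios $a_i/a_1$. Since $N_S(F_{\underline\varepsilon}(x,y))\ll R^{n(n-2)}$, the fourth exponent is optimal. ∎

## 8. Proof of Theorem 3.4

We normalise $\underline\varepsilon\in\mathcal E$. The *cell* of a triple is $c=(\underline\varepsilon,(t_{i,v}))$, where $t_{i,v}=\lfloor\log|\beta_i/\beta_1|_v\rfloor$. The same definition applies to points of $K_S^2$ with $N_S(F_{\underline\varepsilon})\neq0$. Put $\|c\|=h(\underline\varepsilon)+\max|t_{i,v}|$. The number of cells with $\|c\|\le R$ is bounded by a polynomial in $R$. Let $\mathcal N_c(m)$ and $V_c$ be the contributions of $c$ to the number of classes and to $V$.

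### 8.1. A fixed cell

The group $G$ has a fundamental domain $\mathcal D$ in $K_S^\times$ which is a product of two sets. The first is the classical fundamental cone for the units of $K$. The second is the compact open set obtained by restricting the valuations at the finite places of $S$ to finitely many representatives.

Consider the points of the cell with $\beta_1\in\mathcal D$ and $N_S(F_{\underline\varepsilon})\le1$. They form a finite disjoint union of products of a bounded Jordan measurable subset of $\mathbf R^{2d}$ with a coset of a compact open subgroup. Replacing $1$ by $m$ dilates the first factors by $m^{1/(nd)}$. The points of $O_S^2$ lying over each coset form a translate of a lattice in $\mathbf R^{2d}$, and those with $xy=0$ lie in two proper subspaces. Counting lattice points gives
$$\mathcal N_c(m)=(V_c+o(1))\,m^{2/n}.\tag{8.1}$$

### 8.2. A uniform bound

We show that, for some $\kappa>0$ and uniformly in $c$ and $m\geq1$,
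$$\mathcal N_c(m)\ll e^{-\kappa\|c\|}m^{2/n}+m^{1/n}.\tag{8.2}$$
The argument with convex bodies is in the spirit of Thunder [T].

Fix one triple in the cell, and use it to define $b_{i,v}=|\beta_i|_v/|\beta_1\cdots\beta_n|_v^{1/n}$. Every class counted has a representative with $|F_{\underline\varepsilon}(x,y)|_v\ll m^{1/s}$ for all $v\in S$. For a suitable constant $C_1$, this representative lies in
$$\mathcal B(C_1)=\{(x,y)\in K_S^2:\ |x-a_iy|_v\le C_1b_{i,v}m^{1/(ns)}\text{ for all }i,v\}.$$
Keeping only two of the inequalities at each place, we see that this set has volume $\ll_{C_1} m^{2/n}e^{-L}$, where
$$L=\sum_{v\in S}\max_{i\ne j}\rho_{ij,v},\qquad\rho_{ij,v}=\log\frac{|a_i-a_j|_v}{b_{i,v}b_{j,v}}.$$

We bound $L$ from below in two ways. First, each maximum is at least the mean over all pairs. Since $\prod_ib_{i,v}=1$, the sum of these means is $\binom n2^{-1}\sum_{i<j}\log N_S(a_i-a_j)$. By Lemma 5.3 with $r=1$, this is at least $\kappa_1h(\underline\varepsilon)-O(1)$ for some $\kappa_1>0$.

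Secondly, each maximum exceeds the mean by at least $\binom n2^{-1}$ times the difference of any two of the values. For distinct indices $1,i,j$,
$$\rho_{1j,v}-\rho_{ij,v}=t_{i,v}+O(h(\underline\varepsilon)+1).$$
Thus $L\ge\binom n2^{-1}\max|t_{i,v}|-O(h(\underline\varepsilon)+1)$. A convex combination of the two bounds gives $L\ge\kappa\|c\|-O(1)$.

Suppose that $\mathcal B(C_1)\cap O_S^2$ contains two $K$-independent points $p,p'$. Fix a compact set $\mathcal P$ with $\mathcal P+O_S=K_S$. Then $\mathcal Pp+\mathcal Pp'$ contains a fundamental domain for $O_S^2$. The translates of this domain by the points of $\mathcal B(C_1)\cap O_S^2$ are disjoint and lie in $\mathcal B(C_2)$, for a constant $C_2$. So $\mathcal N_c(m)\ll m^{2/n}e^{-L}$.

Otherwise all the representatives are proportional, and a class is determined by the ideal $xO_S+yO_S$. With $q$ as in the proof of Proposition 3.3, this ideal contains every $q\beta_i$. Its norm is therefore $O(m^{1/n})$, and there are $O(m^{1/n})$ such ideals. This proves (8.2).

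### 8.3. Summation

By (8.1) and (8.2), $V_c\ll e^{-\kappa\|c\|}$. Hence $V=\sum_cV_c$ converges.

By Corollary 3.2 and (6.4), $\mathcal N_c(m)=0$ unless $\|c\|\ll\log 2m$. So only $O((\log 2m)^k)$ cells occur, for a fixed $k$. Therefore
$$\sum_{\|c\|>R}\mathcal N_c(m)\ll m^{2/n}\sum_{\|c\|>R}e^{-\kappa\|c\|}+m^{1/n}(\log 2m)^{k}.$$
Apply (8.1) to the other cells, then let $m$ and afterwards $R$ tend to infinity. This gives the asymptotic formula.

In (2.1), the elements $q\beta_1$ and $q\beta_2$ divide $q^3\mu$. There are thus $O(N_S(\mu)^{\delta/2})$ possibilities for the pair of ideals they generate. Fix these ideals and the cell, and normalise $\beta_1$. Then $\beta_2$ is determined up to an $S$-unit of bounded height, which leaves $O(1)$ classes. The bound for the number of cells gives the last assertion. ∎

## 9. Proof of Theorem 3.5

Replacing $(\alpha,\varepsilon,x,y)$ by $(1/\alpha,1/\varepsilon,y,x)$ if necessary, we assume $|x|\ge|y|$. Let $K$ be the Galois closure of $\mathbf Q(\alpha)$, and $S$ its set of archimedean places. The distinct conjugates of $\alpha\varepsilon$ can be written $a_i=\sigma_i(\alpha)\sigma_i(\varepsilon)$, with finitely many possibilities for $(\sigma_1,\dots,\sigma_n)$. So §6 applies with $\alpha_i=\sigma_i(\alpha)$. The leading coefficient of $f_\varepsilon$ is bounded.

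Number the complex conjugates of $\alpha\varepsilon$ so that $|\gamma_1|\ge\dots\ge|\gamma_n|$. Put
$$\Pi_k=|\gamma_1\cdots\gamma_k|,\qquad W=\prod_i\max\{|x|,|\gamma_iy|\}.$$
Then $\Pi_n\asymp1$, $\|f_\varepsilon\|\asymp\max_{1\le k<n}\Pi_k$, $M\asymp W^d$ and $\mathcal H\ll\log W+1$. Write $A\succeq B$ for $A\ge Be^{-O(\Delta)}$. By (6.2) and (6.1),
$$|f_\varepsilon(x,y)|\succeq We^{-\Lambda/d}\succeq W/x^2\ge W^{1/3}.\tag{9.1}$$
For small $\eta$, it follows that $e^{O(\Delta)}\ll|f_\varepsilon(x,y)|^\delta$. It therefore suffices to prove $|f_\varepsilon(x,y)|\succeq|x|^{n-2}$ and $|f_\varepsilon(x,y)|\succeq\Pi_k$ for $k<n$.

We have $W/x^2\ge|x|^{n-2}$, and $W/x^2\ge|y|^k\Pi_k$ for $k\le n-2$. Only $k=n-1$ remains, and we may assume $|\gamma_{n-1}|\ge1$, since otherwise $\Pi_{n-1}\le\Pi_{n-2}$. As $W/x^2\ge|y|\Pi_{n-2}$ and $W\ge|x|y^2\Pi_{n-1}$, by (9.1) it is enough to prove one of
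$$\text{(A)}\quad|y|\succeq|\gamma_{n-1}|,\qquad\qquad\text{(B)}\quad\Lambda\le d\log|xy^2|+O(\Delta).$$

Alternative (I) of Lemma 6.3 gives (B). Assume (II), and put $A_i=e_i+\operatorname{supp}P$.

*First case: $A_i\cap A_j\ne\emptyset$ for some $i\ne j$.* Two points of $\operatorname{supp}P$ differ by $e_i-e_j$. Hence
$$d\log|y|+\Delta\ge\ell(P)\ge\sum_v\bigl((e_i-e_j)\cdot w_v\bigr)^+\ge\sum_{\sigma:K\to\mathbf C}\log^+|\sigma(a_i/a_j)|-O(\Delta).$$
There are $d/n$ embeddings with $\sigma(a_j)=\gamma_n$. For each of them, $|\sigma(a_i/a_j)|\ge|\gamma_{n-1}/\gamma_n|\gg|\gamma_{n-1}|^n$. This gives (A).

*Second case: some $A_i$ does not meet $\operatorname{supp}Q$.* Then $\phi_{B_i}\ge\phi_Q$, so $\lambda_{i,v}\le\Delta$ for all $v$. By Galois conjugation, the same holds for every index $i$. Thus $\Lambda=O(\Delta)$, which gives (B).

*Third case: the $A_i$ are pairwise disjoint, and each contains a point $q_i$ of $\operatorname{supp}Q$.* Then $q_l\in\operatorname{supp}B_i$ for $l\ne i$. Given $v$ and $i$, choose a pair $J=\{j,k\}$ that contains $i$ and an index at which $|a_l|_v$ is minimal. Since
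$$|\gamma_1\gamma_n|\asymp|\gamma_2\cdots\gamma_{n-1}|^{-1}\le1,$$
we have $|a_ja_k|_v\ll1$. So $(q_j+q_k)\cdot w_v\le2\phi_P(w_v)+O(\Delta)$. Both $\phi_{B_i}(w_v)$ and $\phi_Q(w_v)$ are therefore at least
$$\frac1{n-2}\sum_{l\notin J}q_l\cdot w_v\ge\frac{(q_1+\dots+q_n)\cdot w_v-2\phi_P(w_v)}{n-2}-O(\Delta).$$
The right-hand side does not depend on $i$. Summing over $v$, we get
$$\Lambda\le\ell(Q)+\frac2{n-2}\,\ell(P)+O(\Delta),$$
which gives (B). ∎

## 10. Proof of Proposition 4.1

Assume (V). The only ineffective steps in §§6 and 9 are the uses of Lemmas 5.2–5.5, which we now replace. We use the standard facts that log resolutions, and the bounded functions in the height machine, can be computed.

**Lemma 5.2.** Let $X$ be a normal, geometrically irreducible variety with a finite map to $\mathbf G_m^r$. By Kawamata's theorem [K, Theorem 27], one of two things happens. Either $X$ is an étale cover of a translate of a subtorus, or a finite étale cover of $X$ maps dominantly to a positive-dimensional variety of log general type.

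In the second case, these maps can be found by exhaustive search, together with an expression of a multiple of the log canonical divisor as ample plus effective. The Chevalley–Weil theorem and (V) then confine the $K$-points of $X$ above $G^r$ to a computable proper closed subset. The same conclusion is elementary for an irreducible variety that is not geometrically irreducible. Applying this to the normalised components of $\{B=0\}$, with induction on the dimension, makes Lemma 5.2 effective.

**Lemmas 5.3 and 5.4.** Take a smooth projective toric compactification of $\mathbf G_m^r$ whose fan refines the normal fan of $\operatorname{Newt}B$. The closure $\overline B$ of the divisor of $B$ contains no torus orbit, and $\phi_B(w_v)-\log|B(u)|_v$ is a Weil function for it.

Let $W$ be a log resolution of the boundary, of $\overline B$, and of the closure $Z$ of the subscheme $P=Q=0$. Let $D_0$ be the reduced preimage of the boundary, and $D_1$ the sum of the other components of the preimage of $\overline B$. Put $\omega=\bigwedge_jdU_j/U_j$. The divisor $E=\operatorname{div}\omega+D_0$ is effective. It contains every exceptional divisor not in $D_0$, and every component of $D_0$ whose image is not an orbit closure.

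The points of $G^r$ are integral with respect to $D_0$. So (V) for $D_0+D_1$ gives
$$h_E+m_{S,D_1}\le\eta h(u)+O(1)$$
outside a computable negligible set, where $m_{S,D_1}$ is the proximity function. The pull-back of $\overline B$ is bounded by a multiple of $E+D_1$, which gives Lemma 5.3. The pull-back of $Z$ is bounded by a multiple of $E+D_0$. This gives Lemma 5.4, because
$$\log N_S(g)\ge\sum_{v\notin S}\log\max\{|P(u)|_v,|Q(u)|_v\}.$$

**Lemma 5.5.** Let $(W,D)$ be a normal crossings compactification of $\{(u,\xi)\in\mathbf G_m^{r+1}:\xi\ne\tau_i(u)\text{ for all }i\}$. The forms $\omega\wedge d\xi/\xi$ and $\omega\wedge d\xi/(\xi-\tau_i)$ are sections of $K_W+D$. At $\xi=x/y$ we therefore have
$$h_{K_W+D}\ge\Lambda+\Sigma-O(1),\qquad\text{where }\Sigma=\sum_{v\notin S}\max_i\log^+|x/\beta_i|_v.$$
Apart from finitely many places, $v$ contributes to $N^{(1)}_{S,D}$ only if $|\xi|_v\neq1$ or some $|x/\beta_i|_v>1$. Hence $N^{(1)}_{S,D}\le\log N_S(xy)+\Sigma+O(1)$. So (V) gives alternative (I) of Lemma 6.3, unless $R(u,x/y)=0$ for one of finitely many computable irreducible polynomials $R$.

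If $R$ does not involve $\xi$, then $u$ lies in a negligible set. Otherwise let $X$ be the normalisation of $\mathbf G_m^r$ in the function field of $\{R=0\}$. By the first step, either $u$ lies in a computable negligible set, or $X\to\mathbf G_m^r$ is étale, of some degree $N$.

In the latter case write $u=cu'^N$, with $u'\in G^r$ and $c$ in a finite set. The cover becomes geometrically trivial under this substitution, so $R(cU^N,\xi)$ splits into linear factors over $\overline K(U)$. Expanding their coefficients in a basis over $K$, we obtain one of finitely many non-trivial relations $xP(u')=yQ(u')$ over $K$. The proof of Lemma 6.3 then continues with the terms $\tau_i(cU^N)$. ∎
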